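\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}

\title[Analyticity at classical branch points]{Classical branch points of area-minimizing currents: analyticity of the singular set and convergent normal forms}
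\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an $n$-dimensional area-minimizing current in Euclidean space. Let $Z_0$ be an $(n-2)$-strongly non-isolated branch point of density $q$ and branching order $p/q$, with $p,q$ coprime. Krummel and Wickramasekera proved that near $Z_0$ the singular set is a $C^{1,\mu}$ submanifold and the support of $T$ is a disk with a $C^{1,\mu}$ parameterization. They left open whether the singular set is $C^{2,\mu}$, and whether one parameterization can exhibit the asymptotic expansions at all nearby singular points.

We answer both questions. The singular set is real analytic, and the support is the image of an injective real analytic map. The Taylor series of this map is a convergent normal form, valid along the whole singular set near $Z_0$.

The regularity theory behind this result uses only the minimal surface system, and applies in any codimension and to any number of sheets. Analyticity of the branch set was previously obtained by Krummel for two sheets. The analytic parameterization is new for two sheets as well.
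\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be an $n$-dimensional locally area-minimizing rectifiable current in an open subset of $\R^{n+m}$. By Almgren's theorem \cite{Alm}, its interior singular set $\op{sing}T$ has dimension at most $n-2$. A \emph{branch point} is a singular point at which some tangent cone is a multiple of a plane.

Krummel and Wickramasekera \cite{KW3,KW4} have shown that at $\cH^{n-2}$-a.e.\ branch point $Z$ the current has an asymptotic normal form. It consists of a $C^{3,\kappa}$ center manifold and one homogeneous multi-valued term, whose degree is the \emph{branching order} $\cO_T(Z)$. The remainder has slightly higher order.

Their strongest conclusions hold at a branch point $Z_0$ of density $q$ satisfying two conditions. First, $\cO_T(Z_0)=p/q$ with $p$ and $q$ coprime. Second, $Z_0$ is \emph{$(n-2)$-strongly non-isolated}: for a sufficiently small $\rho$, the density-$q$ branch points of order at least $p/q$ within distance $\rho$ of $Z_0$ project onto a set containing the $\rho/2$-ball about $Z_0$ in some $(n-2)$-plane. They prove that such a point is \emph{classical}. That is, near $Z_0$ the singular set is a $C^{1,\mu}$ submanifold and $\op{spt}T$ is a $C^{1,\mu}$-parameterized disk (\cite[Theorem~A]{KW3}, \cite[Theorem~1.10]{KW4}).

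Under the same hypotheses we obtain three improvements.
\begin{itemize}
\item[(1)] The singular set near $Z_0$ is real analytic.
\item[(2)] The disk has a real analytic parameterization, obtained by following the geodesics of $\op{spt}T$ that leave the singular set orthogonally.
\item[(3)] The asymptotic normal form is the beginning of a convergent series, whose coefficients are analytic along the singular set. The role of the center manifold is played by a real analytic submanifold.
\end{itemize}
This settles the two problems stated after \cite[Theorem~1.10]{KW4}: the $C^{2,\mu}$ regularity of the singular set, and the existence of a single parameterization in which the expansions hold at every nearby singular point. We make no new assertion about branch points that fail the two conditions above.

\subsection{Earlier work and the role of the choice of coordinates}

For $n=2$ the structure of branch points is known from the work of Chang \cite{Cha} and Micallef--White \cite{MW}, and isothermal coordinates give an analytic parameterization. We therefore assume $n\geq3$, where such coordinates are not available.

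The closest earlier result is due to Krummel \cite{Kru2}. He showed that the branch set of a \emph{two-valued} $C^{1,\mu}$ minimal graph is real analytic where the frequency is locally constant. His argument uses a partial Legendre transformation in the manner of Kinderlehrer--Nirenberg--Spruck \cite{KNS}. In \cite{Kru1} he proved analyticity of the branch set for certain $q$-valued solutions which branch over a prescribed linear subspace. Recently Li--Parise--Zhang \cite{LPZ} used a Legendre transformation to treat the branch set of a $\mathbb Z_2$-harmonic spinor near points of frequency $1/2$. Without a constancy assumption on the order, branch sets need not be manifolds; see the examples in \cite{Kru2,FMM}.

We use no Legendre transformation. Instead we keep the branch set as a separate unknown, and straighten it by a map which is mollified at the scale of the distance to the branch set. A related device occurs in Parker's deformation theory of $\mathbb Z_2$-harmonic spinors \cite{Par}. The resulting system is overdetermined, but its linearization is bounded below. The reason is that displacing the branch set changes a term of order $p/q$ by a term of order $p/q-1$, which the other unknowns cannot cancel. Analyticity of the branch set then follows by Angenent's parameter method \cite{Ang}, which Koch--R\"uland--Shi \cite{KRS} applied to the thin obstacle problem.

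Regularity \emph{across} the branch set is a separate matter, because in graphical coordinates the equations on the branched cover have singular coefficients. We show that in intrinsic geodesic coordinates, with a radially parallel frame, the degeneracy of the metric is exactly a factor $|z|^{2q-2}$. The equation of Ruh--Vilms \cite{RV} for the Gauss map and Cartan's structure equations then form a system with no singular coefficients. We estimate this system in nested domains, following Morrey--Nirenberg \cite{MN}.

\subsection{Statement of main results}

\begin{theorem}\label{main}
Let $T$ be an $n$-dimensional locally area-minimizing rectifiable current in an open subset of $\R^{n+m}$. Let $Z_0$ be an interior, $(n-2)$-strongly non-isolated branch point of density $q$, with $\cO_T(Z_0)=p/q$ and $p,q$ coprime.

Then there is a real analytic map $F$ from a neighborhood of $0$ in $\C\times\R^{n-2}$ to $\R^{n+m}$, with $F(0)=Z_0$, which is a homeomorphism onto a neighborhood of $Z_0$ in $\op{spt}T$ and an immersion on $\{z\neq0\}$. Moreover:
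\begin{itemize}
\item[(a)] $\gamma=F(0,\cdot)$ is a real analytic embedding, and its image is $\op{sing}T$ near $Z_0$.
\item[(b)] $F$ has the convergent expansion
\begin{equation}\label{nf}
F(z,y)=\Psi(z^q,y)+\op{Re}\big(c(y)z^p\big)+\sum_{j+k>p}c_{jk}(y)z^j\bar z^k .
\end{equation}
Here $\Psi(x,y)$ is a real analytic embedding, tangent at $\gamma(y)$ to the tangent plane $P_{\gamma(y)}$ of $T$. The vectors $D_{x_1}\Psi(0,y)$ and $D_{x_2}\Psi(0,y)$ are orthonormal and orthogonal to the image of $\gamma$. The coefficients $c,c_{jk}$ are real analytic, and $\op{Re}c(y),\op{Im}c(y)\in P_{\gamma(y)}^\perp$.
\item[(c)] For every $y$ we have $c(y)\neq0$ and $c(y)\cdot c(y)=0$.
\item[(d)] Let $Z=\gamma(y)$, and write the image of $\Psi$ as $Z+\op{graph}\psi^{(Z)}$ over $P_Z$. Let $\varphi^{(Z)}=\op{Re}(c(y)x^{p/q})$, where $x=x_1+ix_2$ is the coordinate on $P_Z$ along the two vectors in {\rm(b)}. Then, with $C$ independent of $Z$,
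\[
\op{dist}\big(X,\,Z+\op{graph}(\psi^{(Z)}+\varphi^{(Z)})\big)\leq C|X-Z|^{(p+1)/q}
\]
for all $X\in\op{spt}T$ near $Z_0$.
\end{itemize}
\end{theorem}

In particular, for each $q$th root of unity $\nu$ and for all $y$ simultaneously,
\[
F(z,y)-F(\nu z,y)=\op{Re}\big((1-\nu^p)c(y)z^p\big)+O(|z|^{p+1}),
\]
and this expansion may be differentiated any number of times.

Conclusion (d) is a pointwise form of the $L^2$ bound for the distance to the normal form in \cite[Theorem~1.7]{KW4}, with the unspecified gain $\mu_Z$ replaced by $1/q$. If $q\nmid p+1$ this gain is optimal, as the product of $\R^{n-2}$ with the holomorphic curve $z\mapsto(z^q,z^p+z^{p+1})$ shows.

We deduce Theorem~\ref{main} from two results which assume no minimizing property and allow $m=1$. Let $G^{ij}(P)$ be the inverse of the matrix $I+P^TP$. The minimal surface system is $G^{ij}(Du)D_{ij}u=0$.

\begin{definition}\label{bmg}
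Let $q\geq2$. A \emph{$q$-fold branched minimal graph} is a pair of germs at the origin,
\[
g\in C^{1,\mu}(\R^{n-2};\C),\qquad f\in C^0(\C\times\R^{n-2};\R^m),
\]
where $\mu\in(0,1)$, with the following property. For $z\neq0$, the functions $u$ locally defined by $u(g(y)+z^q,y)=f(z,y)$ are smooth solutions of the minimal surface system, and
\begin{equation}\label{curv}
|D^2u(x,y)|\leq Cd^{\mu-1},\qquad d=|x-g(y)|.
\end{equation}
By \eqref{curv}, $Du$ extends H\"older continuously to $\{z=0\}$. We require that $g$, $Dg$, $f$ and $Du$ vanish at the origin.
\end{definition}

\begin{theorem}\label{locus}
Let $(g,f)$ and $(g,\tilde f)$ be $q$-fold branched minimal graphs, and let $p>q$ be an integer. Suppose that
\begin{equation}\label{contact}
|\tilde f(z,y)-f(z,y)|\leq C|z|^p,\qquad
\limsup_{z\to0}|z|^{-p}|\tilde f(z,0)-f(z,0)|>0 .
\end{equation}
Then $g$ is real analytic near $0$.
\end{theorem}

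We shall apply this with $\tilde f(z,y)=f(\nu z,y)$. It is not necessary here that $p$ and $q$ be coprime.

\begin{theorem}\label{param}
Let $(g,f)$ be a $q$-fold branched minimal graph with $g$ real analytic. Then the map $(z,y)\mapsto(g(y)+z^q,y,f(z,y))$ becomes a real analytic map $F$ after composition with a homeomorphism between neighborhoods of $0$. This homeomorphism fixes $\{z=0\}$ pointwise and is a diffeomorphism elsewhere.

Either $F(z,y)=\Psi(z^q,y)$, or $F$ has the form \eqref{nf} with $p>q$, $q\nmid p$ and $c\not\equiv0$. The maps $\Psi,c,c_{jk}$ have the properties listed in Theorem~{\rm\ref{main}(b)}, where $P_{\gamma(y)}$ is the limiting tangent plane of the graph.
\end{theorem}

Section~\ref{sec:lin} contains the linear estimates, and Section~\ref{sec:locus} proves analyticity along the branch set. Sections~\ref{sec:geo} and~\ref{sec:across} treat the transverse directions. The theorems are proved in Section~\ref{sec:proofs}.

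\section{Preliminaries: notation, function spaces and classical branch points}

\subsection{General notation}

We write $X=(x,y)\in\C\times\R^{n-2}=\R^n$ and $r=|x|$, and call $\{r=0\}$ the \emph{axis}. Let $\Omega=\{(z,y):z\neq0\}$, regarded as the $q$-fold cover of $\{r>0\}$ through $x=z^q$. Thus $z=r^{1/q}e^{i\theta/q}$ with $\theta\in\R/2\pi q\mathbb Z$.

On $\Omega$ the symbols $D$, $\Delta$ and $|X|$ refer to the local coordinates $(x,y)$, and $B_R=\Omega\cap\{|X|<R\}$. A \emph{polynomial} on $\Omega$ is a polynomial in $z,\bar z,y$. In Sections~\ref{sec:lin} and~\ref{sec:locus} its degree is computed with weight $1/q$ for $z,\bar z$ and weight $1$ for $y$.

We put $\alpha=p/q$, so that $\alpha-1\geq1/q$. From now on we denote the exponent in Definition~\ref{bmg} by $\mu_0$, and decrease it so that $\mu_0<1/q$. We fix an irrational $\mu\in(0,\mu_0)$.

\subsection{Function spaces}

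Let $Q=\Omega\cap\{1/2<r<2,\ |y|<1\}$. For $0<\rho\leq4$ and $|\eta|\leq8$ put $Q_{\rho,\eta}=(0,\eta)+\rho Q$. Let $|A|_{l;\rho,\eta}$ be the $C^{l,1/2}(Q)$ norm of $A((0,\eta)+\rho\,\cdot)$.

The following norms define Banach spaces of complex vector-valued functions on $\bigcup Q_{\rho,\eta}$:
\begin{gather*}
\|A\|_{\cT}=\sup_{\rho,\eta}\rho^{1-\mu}|A|_{0;\rho,\eta},\qquad
\|U\|_{\cU}=\sup(|U|+|DU|)+\|D^2U\|_{\cT},\\
\|A\|_{\cS^l}=\sup_{\rho,\eta}\Big(\|A^\eta\|_{C^{l,1/2}(Q)}+\rho^{-\mu}|A-A^\eta|_{l;\rho,\eta}\Big).
\end{gather*}
In the last norm, $A^\eta$ is required to be a function of $\theta$ alone. It is necessarily the limit of $A((0,\eta)+\rho\,\cdot)$ as $\rho\to0$. We set
\[
\cW=r^\alpha\cS^2,\qquad \cZ=r^{\alpha-2}\cS^0 .
\]

By integration, $U\in\cU$ has an affine Taylor polynomial at each point $(0,\eta)$, with error at most $C\|U\|_{\cU}\rho^{1+\mu}$ in $|\cdot|_{2;\rho,\eta}$. Comparing on $Q_{\rho,\eta}\cap Q_{\rho,\eta'}$ with $\rho=|\eta-\eta'|$ gives
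\begin{equation}\label{holder}
\|A^\eta-A^{\eta'}\|_{C^{l,1/2}(Q)}\leq C\|A\|_{\cS^l}|\eta-\eta'|^\mu .
\end{equation}
We shall also use the following properties.
\begin{itemize}
\item[(S1)] Up to an equivalent norm, $\cS^0$ is a Banach algebra, and $\cT$ is a module over it.
\item[(S2)] The maps $D:\cU\to\cS^0$ and $D:r^a\cS^l\to r^{a-1}\cS^{l-1}$ are bounded. So are the inclusions $r^{\alpha-1}\cS^0\subset r\cT\subset\cS^0$.
\item[(S3)] Suppose that a sequence is bounded in the version of $\cU$ or $\cW$ with exponent $\mu_0$, and converges in $C^{2,1/2}$ on each set $\{r\geq\delta\}$. Then it converges in the version with exponent $\mu$.
\end{itemize}
The first two are immediate from the definitions. For (S3), consider the difference of two terms of the sequence. Scales $\rho\leq\delta$ contribute $O(\delta^{\mu_0-\mu})$ to the weighted suprema. For $\cW$ we also use $\|A^\eta\|_{C^{2,1/2}}\leq|A|_{2;\delta,\eta}+C\delta^{\mu_0}$. It follows that the sequence is Cauchy.

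Fix an even function $\phi\in C_c^\infty(\{|y|<1\})$ with integral $1$. For a function $g$ of $y$ set
\[
Eg(x,y)=\int g(y-r\zeta)\phi(\zeta)\,d\zeta .
\]
The operator $E$ commutes with dilations and fixes affine functions. Subtracting a Taylor polynomial from $g$, we find that $Eg$ is $C^1$, that it agrees with $g(y)$ to first order on the axis, and that
\begin{equation}\label{ext}
|D^jEg|\leq C_j[Dg]_{\mu}\,r^{1+\mu-j}\qquad(j\geq2).
\end{equation}
The same holds with $\mu_0$ in place of $\mu$.

\subsection{Results of Krummel and Wickramasekera}\label{sec:KW}

Let $T$ and $Z_0$ be as in Theorem~\ref{main}. We use the following facts, in which $\mu_1>0$, $C$ and the sizes of the neighborhoods do not depend on $Z$.
\begin{itemize}
\item[(K1)] Every singular point $Z$ near $Z_0$ has density $q$ and a unique tangent plane $P_Z$. We have $P_Z\to P_{Z_0}$ as $Z\to Z_0$, and
\[
\op{dist}(X,Z+P_Z)\leq C|X-Z|^{1+\mu_1}\qquad\text{for $X\in\op{spt}T$ near $Z_0$.}
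\]
\item[(K2)] For every such $Z$ there are Euclidean coordinates centered at $Z$, with $P_Z=\R^n\times\{0\}$, in which a neighborhood of $Z$ in $\op{spt}T$ is parameterized homeomorphically by
\[
(z,y)\mapsto(g_Z(y)+z^q,\,y,\,f_Z(z,y)).
\]
The singular set corresponds to $z=0$. Also $g_Z\in C^{1,\mu_1}$, $g_Z(0)=0$ and $Dg_Z(0)=0$.
\item[(K3)] For each $q$th root of unity $\nu\neq1$ there is $a=a(Z,\nu)\in\C^m\setminus\{0\}$, with $a\cdot a=0$, such that
\[
|f_Z(z,y)-f_Z(\nu z,y)-\op{Re}(az^p)|\leq C|(z^q,y)|^{p/q+\mu_1}.
\]
\end{itemize}
For (K2) and (K3) see \cite[Theorem~A]{KW3} and \cite[Theorem~1.10]{KW4}. The paragraph following the latter theorem, and the remark of \cite{KW3} cited there, record the conclusions at all nearby $Z$. The estimate in (K1) is the uniform $L^2$ decay estimate \cite[Theorem~X]{KW3}, combined with the mean value inequality for stationary varifolds. Nothing else from these papers is used.

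\section{A priori estimates for the Laplacian on the branched cover}\label{sec:lin}

The first lemma is a pointwise Schauder estimate at the axis. Its second step follows the dyadic argument of Wang \cite{Wang}.

\begin{lemma}\label{expansion}
Let $\beta>1$ with $q\beta\notin\mathbb Z$. Let $v\in C^{2,1/2}_{\rm loc}(B_R)$ be bounded, with $|\Delta v|\leq Kr^{-1}|X|^{\beta-1}$. Then there is a harmonic polynomial $P$ of degree less than $\beta$ such that
\[
|v-P|\leq C\big(K+R^{-\beta}\sup|v|\big)|X|^\beta\quad\text{in }B_R .
\]
If $R=1$, the coefficients of $P$ are bounded by $C(K+\sup|v|)$. Here $C=C(n,q,\beta)$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $\beta_-<\beta<\beta_+$ be the adjacent elements of $q^{-1}\mathbb Z$.

\emph{Step 1. Bounded harmonic functions.} Let $h$ be harmonic in $B_1$ with $|h|\leq1$. Let $y\mapsto y^*$ be reflection in a hyperplane $\{y_i=\text{const}\}$. On a half-ball in $\R^n$ based on this hyperplane, consider
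\[
\max_{z^q=x}|h(z,y)-h(z,y^*)| .
\]
This function is bounded, is subharmonic off the axis, and vanishes on the flat boundary. The maximum principle applies to it, as we see by adding $\varepsilon\log r$ and letting $\varepsilon\to0$. Hence $|D_yh|\leq C/(1-|X|)$. By iteration, every $y$-derivative of $h$ is bounded on smaller balls.

Each such derivative satisfies $\Delta_zh=-q^2|z|^{2q-2}\Delta_yh$ for $z\neq0$. For fixed $y$ the singularity at $z=0$ is removable. Repeated use of elliptic regularity in the $z$-plane shows that $h$ is smooth in $(z,y)$ on $\{|X|\leq1/2\}$, with uniform bounds.

The homogeneous terms of the Taylor series of $h$ are harmonic. The sum $P$ of those of degree less than $\beta$ has bounded coefficients, and $|h-P|\leq C|X|^{\beta_+}$ in $B_1$.

\emph{Step 2. The general case.} Let $\rho_j=2^{-j}$ and $K'=K+\sup|v|$. Since $\Delta r=1/r$, we can use $K\rho_j^{\beta-1}(\rho_j-r)$ as a barrier. Solving Dirichlet problems on an exhaustion of $B_{\rho_j}$, we obtain $v_j$ with $\Delta v_j=\Delta v$ and $|v_j|\leq K\rho_j^\beta$ in $B_{\rho_j}$.

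Set $h_0=v-v_0$ and $h_j=v_{j-1}-v_j$. Then $h_j$ is harmonic in $B_{\rho_j}$ and $|h_j|\leq CK'\rho_j^\beta$. Let $P_j$ be its polynomial from Step~1. The series $P=\sum P_j$ converges, with coefficients bounded by $CK'$. If $\rho_{J+1}\leq|X|<\rho_J$, then $v=v_J+\sum_{j\leq J}h_j$, and so
\[
|v-P|\leq CK'\Big(\rho_J^\beta+\sum_{j\leq J}\rho_j^{\beta-\beta_+}|X|^{\beta_+}+\sum_{j>J}\rho_j^{\beta-\beta_-}|X|^{\beta_-}\Big)\leq CK'|X|^\beta .\qedhere
\]
\end{proof}

\begin{corollary}\label{global}
Suppose that the hypotheses of Lemma~\ref{expansion} hold for every $R$ with the same $K$. Suppose also that $v=O(|X|^\beta)$ at $0$ and $v=o(|X|^\beta)$ at infinity. Then $|v|\leq CK|X|^\beta$ on $\Omega$.
\end{corollary}

\begin{proof}
The condition at $0$ forces $P=0$. Let $R\to\infty$.
\end{proof}

Let $\cU_c$ and $\cW_c$ be the closed subspaces of functions that vanish outside $\{r\leq2,\ |y|\leq3\}$. We extend such functions by zero to $\Omega$. Let $\mathcal G$ be the complexification of the space of $C^{1,\mu}$ maps $\R^{n-2}\to\R^2$ supported in $\{|y|\leq1\}$. Fix a smooth cutoff $\chi_1(r)$, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. By \eqref{ext}, $\chi_1E:\mathcal G\to\cU_c$ is bounded.

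The second inequality below is the key estimate. In it a single equation controls two unknowns.

\begin{proposition}\label{apriori}
Let $W_0=\op{Re}(cz^p)$ with $c\in\C^m\setminus\{0\}$. For $\dot U\in\cU_c$, $\dot g\in\mathcal G$ and $\dot W\in\cW_c$,
\begin{align}
\|\dot U\|_{\cU}&\leq C\|\Delta\dot U\|_{\cT},\label{est1}\\
\|\dot g\|_{C^{1,\mu}}+\|\dot W\|_{\cW}&\leq C\big\|\Delta\big(\dot W-\chi_1E\dot g\cdot D_xW_0\big)\big\|_{\cZ}.\label{est2}
\end{align}
\end{proposition}

\begin{proof}
The operators are real, so we may assume that all functions are real.

To prove \eqref{est1}, subtract from $\dot U$ its affine Taylor polynomial at $(0,\eta)$. Apply Corollary~\ref{global} at that point with $\beta=1+\mu$. Interior Schauder estimates then give the required bound for $D^2\dot U$ on each $Q_{\rho,\eta}$. The lower order terms are bounded by integrating from $\{r=2\}$.

To prove \eqref{est2}, write
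\[
v=\dot W-\chi_1E\dot g\cdot D_xW_0,\qquad \dot W=r^\alpha A,\qquad\Delta v=r^{\alpha-2}B,\qquad K=\|B\|_{\cS^0}.
\]
Let $\ell_\eta(y)$ be the affine Taylor polynomial of $\dot g$ at $\eta$, and put
\[
J_\eta=r^\alpha A^\eta(\theta)-\ell_\eta(y)\cdot D_xW_0 .
\]
By the definitions of the spaces, $v-J_\eta=O(|X-(0,\eta)|^{\alpha+\mu})$ near $(0,\eta)$, and $|v-J_\eta|_{2;\rho,\eta}=O(\rho^{\alpha+\mu})$. The function $\ell_\eta\cdot D_xW_0$ is harmonic. Rescaling and letting $\rho\to0$, we conclude that $\Delta J_\eta=r^{\alpha-2}B^\eta$.

By \eqref{holder} and $\alpha>1$ it follows that on $\Omega$
\[
|\Delta(v-J_\eta)|=r^{\alpha-2}|B-B^\eta|\leq CKr^{-1}|X-(0,\eta)|^{\alpha+\mu-1}.
\]
At infinity, $v-J_\eta=O(|X|^\alpha)$. Corollary~\ref{global} and interior Schauder estimates therefore give
\begin{equation}\label{jet}
|v-J_\eta|\leq CK|X-(0,\eta)|^{\alpha+\mu},\qquad|v-J_\eta|_{2;\rho,\eta}\leq CK\rho^{\alpha+\mu}.
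\end{equation}

Let $t=|\eta-\eta'|$. By \eqref{jet}, $|J_\eta-J_{\eta'}|\leq CKt^{\alpha+\mu}$ on $\{r=t,\ |y-\eta|\leq t\}$. Subtract the values of $J_\eta-J_{\eta'}$ at $(z,\eta+t\zeta)$ and at $(z,\eta)$, where $|\zeta|=1$. The terms containing $A$ cancel, and we obtain
\[
\max_{r=1}\big|\big((D\dot g(\eta)-D\dot g(\eta'))\zeta\big)\cdot D_xW_0\big|\leq CKt^\mu .
\]
For $\xi\in\R^2=\C$ we have $\xi\cdot D_xW_0=\alpha\op{Re}(c\,\xi z^{p-q})$. Since $p\neq q$ and $c\neq0$, the maximum of its norm over $|z|=1$ is a fixed positive multiple of $|\xi|$. Hence $\|\dot g\|_{C^{1,\mu}}\leq CK$.

Finally,
\[
r^\alpha(A-A^\eta)=(v-J_\eta)+(\chi_1E\dot g-\ell_\eta)\cdot D_xW_0 ,
\]
so $|A-A^\eta|_{2;\rho,\eta}\leq CK\rho^\mu$. Since $A=0$ on $Q_{4,\eta}$, this also bounds $A^\eta$.
\end{proof}

\section{Analyticity along the branch set}\label{sec:locus}

\subsection{Charts adapted to the branch set}

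Assume the hypotheses of Theorem~\ref{locus}, and let $u$ and $u+w$ be the two solutions. Statements that involve only $u$ do not require the second solution.

Subtracting the two minimal surface systems gives a linear system for $w$. Its principal part is $G^{ij}(Du+Dw)D_{ij}$, and its first order coefficients are $O(|D^2u|)$. By \eqref{curv}, \eqref{contact} and interior estimates,
\begin{equation}\label{derivs}
|D^ju|\leq C_jd^{1+\mu_0-j}\quad(j\geq2),\qquad|D^jw|\leq C_jd^{\alpha-j}\quad(j\geq0).
\end{equation}
For small $s>0$ put
\[
g_s=s^{-1}g(s\,\cdot),\qquad u_s=s^{-1}u(s\,\cdot),\qquad w_s=s^{-\alpha}w(s\,\cdot),\qquad\varepsilon_s=s^{\alpha-1}.
\]
Then $u_s$ and $u_s+\varepsilon_sw_s$ solve the minimal surface system, and \eqref{derivs} holds for $u_s,w_s$ uniformly in $s$.

A \emph{chart} is a map $\Phi=(\Phi^x,\Phi^y):\{|X|<100\}\to\R^n$ which is sufficiently close to the identity in $C^1$, maps the axis into $\{x=g_s(y)\}$, and satisfies $|D^j\Phi|\leq C_0r^{1+\mu_0-j}$ for $j=2,3$. For a chart, $\Phi^x-g_s(\Phi^y)$ differs from $x$ by a small multiple of $r$. Choosing its $q$th root closest to $z$, we regard $u_s\circ\Phi$ and $w_s\circ\Phi$ as functions on $B_{100}$.

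\begin{lemma}\label{charts}
The functions $U=u_s\circ\Phi$ and $W=w_s\circ\Phi$ are bounded in the versions of $\cU$ and $\cW$ with exponent $\mu_0$. The bounds are uniform in small $s$ and in charts with a given $C_0$.

If $\Phi(0)=0$ and $D\Phi(0)=I$, then $W=\op{Re}(cz^p)+O(|X|^{\alpha+\mu_0})$ with $c\neq0$.
\end{lemma}

\begin{proof}
The chain rule gives the assertion about $U$. It also gives $|D^jW|\leq Cr^{\alpha-j}$ for $j\leq3$, and an equation $b^{ij}D_{ij}W=H$ with
\[
|Db|\leq Cr^{\mu_0-1},\qquad|H|+r|DH|\leq Cr^{\alpha-2+\mu_0}.
\]
Here $b$ is a symmetric matrix close to $I$. It extends H\"older continuously to the axis.

Translate a point $(0,\eta)$ to the origin and freeze $b$ there. Then $b^{ij}(0)D_{ij}W=H'$, where $|H'|+r|DH'|\leq Cr^{\alpha-2}|X|^{\mu_0}$. A linear change of variables $(x,y)\mapsto(L_1x,L_2x+L_3y)$, close to the identity, turns this operator into $\Delta$. It preserves the axis and lifts to $\Omega$.

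In the new variables, Lemma~\ref{expansion} gives $|W-P|\leq C|X|^{\alpha+\mu_0}$. Here $P$ is a harmonic polynomial with bounded coefficients, of degree at most $\alpha$ because $\mu_0<1/q$. Since $|W|\leq Cr^\alpha$, rescaling shows that $P$ is homogeneous of degree $\alpha$ and $|P|\leq Cr^\alpha$. Thus $P$ is a bounded polynomial in $y$ for each fixed $z$, and so it is independent of $y$.

In the original variables, $P$ therefore has the form $r^\alpha A^\eta(\theta)$. Schauder estimates give $|W-P|_{2;\rho,\eta}\leq C\rho^{\alpha+\mu_0}$, which is the required bound.

If $\Phi(0)=0$ and $D\Phi(0)=I$, then $b=I$ at the origin, so there $P=\op{Re}(cz^p)$. If $c$ were zero we would have $w=O(|X|^{\alpha+\mu_0})$, contrary to \eqref{contact}.
\end{proof}

\subsection{The nonlinear operator}

Given $\Phi$, let $\nabla_i=((D\Phi)^{-1})^j_iD_j$. Define
\begin{align*}
\cN_1(\Phi,U)&=G^{ij}(\nabla U)\nabla_i\nabla_jU,\\
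\cN_2(\Phi,U,W,\varepsilon)&=G^{ij}(\nabla U+\varepsilon\nabla W)\nabla_i\nabla_jW\\
&\qquad+\Big(\int_0^1DG^{ij}(\nabla U+t\varepsilon\nabla W)[\nabla W]\,dt\Big)\nabla_i\nabla_jU .
\end{align*}
Both expressions vanish when $\Phi$ is a chart, $U=u_s\circ\Phi$, $W=w_s\circ\Phi$ and $\varepsilon=\varepsilon_s$.

Let $W_0=\op{Re}(cz^p)$. We claim that $\cN=(\cN_1,\cN_2)$ is a holomorphic map
\[
\cU\times\cU\times\cW\times\C\longrightarrow\cT\times\cZ
\]
near $(\op{id},0,W_0,0)$. Indeed, by (S1) and (S2), the entries of $(D\Phi)^{-1}$, $G^{ij}$ and $DG^{ij}$ are given by convergent power series in the algebra $\cS^0$. First derivatives of $(D\Phi)^{-1}$ lie in $\cT$. The terms of $\cN_2$ that contain $D^2W$ lie in $r^{\alpha-2}\cS^0$, and the others lie in $r^{\alpha-1}\cT\subset\cZ$.

Since $DG^{ij}(0)=0$ and $\Delta W_0=0$, the derivative of $\cN$ with respect to $(\Phi,U,W)$ at this point is
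\begin{equation}\label{lin}
(\dot\Phi,\dot U,\dot W)\mapsto\big(\Delta\dot U,\ \Delta(\dot W-\dot\Phi\cdot DW_0)\big).
\end{equation}

\subsection{Analytic dependence on translations}

Fix $\chi\in C_c^\infty(\{|X|<1\})$ equal to $1$ near the origin of $\R^n$.

\begin{proposition}\label{ganalytic}
Under the hypotheses of Theorem~\ref{locus}, $g_s$ is real analytic near $0$ for small $s$.
\end{proposition}

\begin{proof}
Let $\Phi_s(X)=(x+Eg_s,y)$, $U_s=u_s\circ\Phi_s$ and $W_s=w_s\circ\Phi_s$. As $s\to0$ we have $\Phi_s\to\op{id}$ and $U_s\to0$ in $\cU$. Since $E$ commutes with dilations, $W_{ts}=t^{-\alpha}W_s(t\,\cdot)$. Lemma~\ref{charts} and (S3) therefore show that $W_s\to W_0=\op{Re}(cz^p)$ in $\cW$, with $c\neq0$.

For $a\in\C^{n-2}$ and $v=(\dot g,\dot U,\dot W)\in\mathcal G\times\cU_c\times\cW_c$ define
\[
\cF(a,v)=\cN\big(\Phi_s+(\chi_1E\dot g,\,a\chi),\ U_s+\dot U,\ W_s+\dot W,\ \varepsilon_s\big).
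\]
For small $s$ this map is holomorphic near $(0,0)$. As $s\to0$, $D_v\cF(0,0)$ converges in operator norm to \eqref{lin} with $\dot\Phi=(\chi_1E\dot g,0)$. That operator is bounded below by Proposition~\ref{apriori}. We fix $s$ so small that $D_v\cF(0,0)$ is bounded below.

For small real $a$ put
\[
g^a(y)=g_s(y+a\chi(0,y)),\qquad\Phi^a=\Phi_s+\big(\chi_1E(g^a-g_s),\,a\chi\big).
\]
Then $\Phi^a(0,y)=(g^a(y),\,y+a\chi(0,y))$ lies on the graph of $g_s$. So the $\Phi^a$ are charts with a common constant $C_0$. They equal $\Phi_s$ outside $\{r\leq2,\ |y|\leq3\}$. Hence
\[
v(a)=\big(g^a-g_s,\ u_s\circ\Phi^a-U_s,\ w_s\circ\Phi^a-W_s\big)
\]
belongs to $\mathcal G\times\cU_c\times\cW_c$ and solves $\cF(a,v(a))=0$.

By Lemma~\ref{charts}, (S3) and $g_s\in C^{1,\mu_0}$, we have $v(a)\to0$ as $a\to0$. Lemma~\ref{ift} shows that $v$ extends holomorphically to complex $a$. In particular $g_s(a)=g^a(0)$ is real analytic.
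\end{proof}

The same method gives information about $u$. We say that a function on $\Omega$, defined near the origin, belongs to $\cO^\kappa$ if the following holds for some $\varepsilon>0$. As a function of $t=\log r$, $\theta$ and $y$, it extends holomorphically to
\[
\{\op{Re}t<\log\varepsilon,\ |\op{Im}t|<\varepsilon,\ |\op{Im}\theta|<\varepsilon,\ y\in\C^{n-2},\ |y|<\varepsilon\},
\]
and is bounded there by $Ce^{\kappa\op{Re}t}$. By Cauchy's estimates, $D_x$ maps $\cO^\kappa$ to $\cO^{\kappa-1}$ and $D_y$ preserves $\cO^\kappa$.

\begin{proposition}\label{conormal}
Let $(g,f)$ be a branched minimal graph with $g$ real analytic. Then there are real analytic functions $f_0,f_1,f_2$ such that
\[
f-f_0(y)-x_1f_1(y)-x_2f_2(y)\in\cO^{1+\mu}.
\]
\end{proposition}

\begin{proof}
For $a\in\R^{n-2}$ and $b\in\R^2$ consider the charts
\[
\Phi^{a,b}(X)=\big(e^{(b_1+ib_2)\chi}x+g_s(y+a\chi),\ y+a\chi\big).
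\]
Write the exponential as a real $2\times2$ matrix. For small $s$, the map $(a,b)\mapsto\Phi^{a,b}\in\cU$ then extends holomorphically to complex $(a,b)$.

Let $U^{a,b}=u_s\circ\Phi^{a,b}$ for real $(a,b)$. Apply Lemma~\ref{ift} to $\cN_1(\Phi^{a,b},U^{0,0}+\dot U)$, with $\dot U\in\cU_c$. Its hypotheses follow, as in the last proof, from \eqref{est1}, Lemma~\ref{charts} and (S3). Thus, for a fixed small $s$, the map $(a,b)\mapsto U^{a,b}\in\cU$ extends to a bounded holomorphic map on a polydisk.

Replace $f$ by its rescaling. For small $r$ and real $(a,b)$, the value of $U^{a,b}$ at $(t,\theta,0)$ is the value of $f$ at $(t+b_1,\theta+b_2,a)$. The functions $f_0(a)=U^{a,0}(0)$ and $f_i(a)=D_{x_i}U^{a,0}(0)$ are analytic. The remainder in the statement, evaluated at $(t+b_1,\theta+b_2,a)$, equals
\[
U^{a,b}(x,0)-U^{a,b}(0)-D_xU^{a,b}(0)\,x .
\]
This is holomorphic in $(a,b)$ on a fixed polydisk, and bounded by $Cr^{1+\mu}$. The extensions centered at different real $(t,\theta)$ agree on overlaps by the identity theorem.
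\end{proof}

\section{Geodesic coordinates and the structure equations}\label{sec:geo}

In this section and the next, $(g,f)$ is a branched minimal graph with $g$ real analytic. By Proposition~\ref{conormal}, the embedding $\gamma(y)=(g(y),y,f_0(y))$ and the limiting tangent planes $P_{\gamma(y)}$ are analytic.

Choose an analytic orthonormal frame $e^0=(e^0_1,\dots,e^0_n)$ of $P_{\gamma(y)}$, equal to the standard one at $y=0$, with $e^0_3,\dots,e^0_n$ tangent to $\gamma$. We regard frames as $(n+m)\times n$ matrices, and write $\hat x=(x_1,x_2,0,\dots,0)^T\in\R^n$.

\begin{lemma}\label{geodesic}
After a reparameterization of the kind described in Theorem~\ref{param}, the graph is given by a map
\begin{equation}\label{Fclass}
F\in\gamma(y)+e^0(y)\hat x+\cO^{1+\mu}
\end{equation}
for which the curves $r\mapsto F$, with $\theta$ and $y$ fixed, are unit speed geodesics.
\end{lemma}

\begin{proof}
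Start with the map $(x+g(y),y,f)$. Make an analytic substitution $(x,y)\mapsto(L_1(y)x,\,y+L_2(y)x)$, with $L_1(0)=I$, so that the $x$-derivatives on the axis become $e_1^0,e_2^0$. This substitution changes $t$ and $\theta$ by holomorphic functions of $(\theta,y)$ that vanish at $y=0$, and it changes $y$ by $O(e^t)$. So it preserves the classes $\cO^\kappa$. We obtain a map $F^0$ satisfying \eqref{Fclass}.

The induced metric of $F^0$ is uniformly positive in the coordinates $(x,y)$, and its Christoffel symbols $\Gamma$ belong to $\cO^{\mu-1}$. We look for geodesics
\[
X(\rho)=(\rho\cos\theta,\rho\sin\theta,y)+\xi(\rho),\qquad\xi(\rho)=\int_0^\rho\zeta,
\]
where $\zeta$ is a fixed point of
\[
\zeta\mapsto-\int_0^\rho\Gamma(X)(X',X') .
\]
Here $(\log\rho,\theta,y)$ ranges over a complex domain as in the definition of $\cO^\kappa$, with a small $\varepsilon$. The integrals are taken along rays.

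Consider holomorphic $\zeta$, periodic in $\theta$, in the unit ball of the norm $\sup|\rho|^{-\mu/2}|\zeta|$. Then $|\xi|\leq|\rho|^{1+\mu/2}$, so $X$ stays in the complex domain of $\Gamma$. There $|\Gamma|\leq C|\rho|^{\mu-1}$ and $|D\Gamma|\leq C|\rho|^{\mu-2}$. The map thus preserves the ball and has Lipschitz constant $O(\varepsilon^\mu)$. Its fixed point is real for real arguments, and $\xi\in\cO^{1+\mu}$.

Let $\Theta(X)=X+\xi(X)$, lifted to $\Omega$ and extended by the identity on the axis. We have $|\xi|\leq Cr^{1+\mu}$ and $|D\xi|\leq Cr^\mu$. Given $X'\in\Omega$ near the origin, every solution of $X=X'-\xi(X)$ near the origin lies in the ball of radius $r(X')/2$ about $X'$. By contraction, this ball contains exactly one solution. Hence $\Theta$ is a homeomorphism near $0$, and a diffeomorphism off the axis. Take $F=F^0\circ\Theta$.
\end{proof}

Let $\Pi$ be the matrix of orthogonal projection onto the tangent space of $F$, and let $R=r\partial_r$. Then $\Pi\in\Pi^0(y)+\cO^\mu$, where $\Pi^0=e^0(e^0)^T$.

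Parallel transport along the radial geodesics is governed by $Re=(R\Pi)e$. Since $R\Pi\in\cO^\mu$, Picard iteration from $r=0$ gives a solution $e\in e^0+\cO^\mu$. It is an orthonormal tangent frame. The velocity of a geodesic is parallel, so
\begin{equation}\label{RF}
RF=e\hat x .
\end{equation}

From now on $\partial_1,\dots,\partial_n$ denote derivatives in the coordinates $(z_1,z_2,y)$, where $z=z_1+iz_2$. Thus $qR=z_1\partial_1+z_2\partial_2$. Put $\epsilon_j=1$ for $j\leq2$ and $\epsilon_j=0$ for $j\geq3$. For $k\geq1$ let
\[
I_kA(z,y)=\int_0^1t^{k-1}A(tz,y)\,dt .
\]
Let $\omega=e^Tde$ and $\omega^0=(e^0)^Tde^0$. These are one-forms with skew-symmetric matrix values, and we write $\omega_j=\omega(\partial_j)$. Define another such form $\sigma$ by
\begin{equation}\label{sigma}
\sigma_j=qI_{q+\epsilon_j}\omega_j .
\end{equation}

\begin{proposition}\label{system}
For $z\neq0$,
\begin{align}
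e&=e^0+\sum_{l=1}^2z_lI_1(\partial_l\Pi\,e),\label{eqe}\\
\omega_j&=\omega_j^0+\sum_{l=1}^2z_lI_{1+\epsilon_j}\big(e^T[\partial_l\Pi,\partial_j\Pi]e\big),\label{eqomega}\\
a_0\Delta_z\Pi&=-\partial_i(\tilde a^{ij}\partial_j\Pi)+2(I-2\Pi)\,a^{ij}\partial_i\Pi\,\partial_j\Pi .\label{eqPi}
\end{align}
Here $a_0=a_0(y)>0$ is analytic and $a=a_0\op{diag}(1,1,0,\dots,0)+\tilde a$. The matrix $\tilde a$ is an analytic function of $z$, $y$ and the products $z_l\sigma_j$, and it vanishes when $z=0$.
\end{proposition}

\begin{proof}
Equation \eqref{eqe} is the integrated form of $Re=(R\Pi)e$.

Let $\tau=e^TdF$ be the dual coframe. From $de=d\Pi\,e+e\omega$ and $e^Td\Pi\,e=0$ we get the structure equations
\[
d\tau=-\omega\wedge\tau,\qquad d\omega+\omega\wedge\omega=e^Td\Pi\wedge d\Pi\,e .
\]
Also $\omega(R)=0$, and $\tau(R)=\hat x$ by \eqref{RF}. Cartan's formula for the Lie derivative gives
\[
\mathcal L_R\omega=e^T[R\Pi,d\Pi]e,\qquad\mathcal L_R\tau=d\hat x+\omega\hat x .
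\]
As $t\to0$, the pullbacks of $\omega$ and $\tau$ under $z\mapsto tz$ tend to $\omega^0$ and $\tau^0=(e^0)^Td\gamma$. Integration in $t$ yields \eqref{eqomega} and
\[
\tau=\tau^0+d\hat x+\sigma\hat x .
\]

The first two entries of $\tau^0$ vanish, and the matrix $\sigma=(\sigma^{kl})$ is skew-symmetric. Therefore
\[
\tau^1+i\tau^2=d(z^q)+iz^q\sigma^{21}=z^{q-1}\vartheta,\qquad\vartheta=q\,dz+iz\sigma^{21}.
\]
It follows that the induced metric is
\[
h=|z|^{2q-2}|\vartheta|^2+\sum_{k\geq3}(\tau^k)^2 .
\]

Let $J$ be the matrix of the forms $\op{Re}\vartheta,\op{Im}\vartheta,\tau^3,\dots,\tau^n$ in the coordinates $(z_1,z_2,y)$. Then $J$ is the sum of an invertible matrix $\op{diag}(q,q,J'(y))$ and terms linear in the $z_l\sigma_j$, with coefficients polynomial in $z$. These terms tend to zero as $z\to0$. We compute
\[
a:=\sqrt{\det h}\;h^{-1}=(\det J)\,J^{-1}\op{diag}\big(1,1,|z|^{2q-2},\dots,|z|^{2q-2}\big)J^{-T}.
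\]
This has the stated form, with $a_0=\det J'$.

By the theorem of Ruh--Vilms \cite{RV}, the Gauss map of a minimal immersion is harmonic. In terms of $\Pi$, this says that $\Delta_h\Pi$ commutes with $\Pi$. Applying $\Delta_h$ to $\Pi^2=\Pi$ and using $(I-2\Pi)^2=I$, we obtain
\[
\Delta_h\Pi=2(I-2\Pi)h^{ij}\partial_i\Pi\,\partial_j\Pi .
\]
Multiplication by $\sqrt{\det h}$ gives \eqref{eqPi}.
\end{proof}

By the identity theorem, \eqref{sigma}--\eqref{eqPi} also hold for real $(z_1,z_2)\neq0$ and complex $y$ near the origin.

\section{Regularity across the branch set}\label{sec:across}

\subsection{Smoothness}

Fix a small closed disk in the real $z$-plane and a small polydisk $Y\subset\C^{n-2}$, both centered at $0$. We choose them so that all the functions above are defined, and $\det J$ is bounded away from zero, for $z\neq0$ in the disk and $y\in Y$.

\begin{lemma}\label{smooth}
The functions $\Pi$, $e$ and $\sigma_j$ extend smoothly across $z=0$, holomorphically in $y\in Y$.
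\end{lemma}

\begin{proof}
For $\kappa\in\R$ let $\cA^\kappa$ be the class of sums $P+A$ of the following kind. The term $P$ is a polynomial in $z_1,z_2$ with coefficients holomorphic in $Y$. The term $A$ is smooth for $z\neq0$ and holomorphic in $y$, and $|\partial_z^\beta A|\leq C_\beta|z|^{\kappa-|\beta|}$ for all $\beta$, locally uniformly in $Y$.

These classes decrease as $\kappa$ increases, and they obey the following rules.
\begin{itemize}
\item[(i)] A $z$-derivative lowers $\kappa$ by one, multiplication by $z_l$ raises it by one, and $y$-derivatives preserve it.
\item[(ii)] $\cA^\kappa\cA^{\kappa'}\subset\cA^{\min\{\kappa,\kappa',\kappa+\kappa'\}}$. For $\kappa>0$, the class $\cA^\kappa$ contains the reciprocals of those of its elements that are bounded away from zero.
\item[(iii)] $I_k$ preserves $\cA^\kappa$ if $k+\kappa>0$.
\item[(iv)] Let $\kappa>0$ be a non-integer. If $A\in\cA^0$ and $\Delta_zA\in\cA^{\kappa-2}$, then $A\in\cA^\kappa$.
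\end{itemize}
Only (iv) needs comment. After subtracting a polynomial we have $\Delta_zA=O(|z|^{\kappa-2})$. Step~2 of Lemma~\ref{expansion}, carried out in the plane with the barrier $\rho_j^\kappa-|z|^\kappa$, gives a harmonic polynomial $P$ with $A-P=O(|z|^\kappa)$. Interior estimates control the derivatives. The homogeneous parts of $P$ are, one after another, locally uniform limits of holomorphic functions of $y$. So they are holomorphic.

Let $\kappa_0=q\mu\in(0,1)$, which is irrational. We know that $\Pi,e\in\cA^{\kappa_0}$. Suppose that $\Pi\in\cA^\kappa$, where $\kappa$ is a positive integer multiple of $\kappa_0$.

If $e\in\cA^{\kappa'}$ with $\kappa_0\leq\kappa'\leq\kappa$, then \eqref{eqe} gives $e\in\cA^{\min\{\kappa,\kappa'+1\}}$. Hence $e\in\cA^\kappa$. Every product $\partial_i\Pi\,\partial_j\Pi$ lies in $\cA^{\kappa+\kappa_0-2}$, and lies in $\cA^{\kappa-1}$ if one index is at least $3$. Thus \eqref{eqomega} and \eqref{sigma} give
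\[
\omega_j,\ \sigma_j\in\cA^{\kappa+\kappa_0-1}.
\]
Consequently $\tilde a\in\cA^{\kappa+\kappa_0}$. Its polynomial part has no constant term, so $\tilde a^{ij}\partial_j\Pi\in\cA^{\kappa+\kappa_0-1}$.

The right side of \eqref{eqPi} therefore belongs to $\cA^{\kappa+\kappa_0-2}$, and (iv) gives $\Pi\in\cA^{\kappa+\kappa_0}$. By induction, $\Pi$, $e$ and $\sigma_j$ belong to every $\cA^\kappa$.
\end{proof}

\subsection{Analyticity}

\begin{proposition}\label{analytic}
The map $F$ is real analytic in $(z,y)$ near the origin.
\end{proposition}

\begin{proof}
\emph{Step 1. A first order system.} Let $V$ be the list $(z,y,\Pi,\partial_1\Pi,\dots,\partial_n\Pi)$ minus its value at the origin. Let $S=(e-e^0,\sigma-\omega^0)$ and $\Xi=(V,S)$, so that $\Xi(0)=0$.

Let $\mathcal PV$ consist of the divergence and curl in $z$ of the pair $(\partial_1\Pi,\partial_2\Pi)$, together with the $z$-gradients of all other entries of $V$. The curl vanishes, and the divergence is given by \eqref{eqPi}. For $j\geq3$, the $z$-derivatives of $\partial_j\Pi$ are $y$-derivatives of entries of $V$.

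Replace $\Xi$ by $\Xi(\delta z,\delta y)$, where $\delta>0$ is small. By Proposition~\ref{system} and \eqref{sigma},
\begin{align}
\mathcal PV&=A_1(\Xi)\,\partial_z\Xi+A_2(\Xi)\,\partial_y\Xi+\delta A_3(\Xi),\qquad A_1(0)=0,\label{fo1}\\
S&=\delta\sum z_l\,\mathcal I\big(A_{l,\mathcal I}(\Xi)\big).\label{fo2}
\end{align}
The sum is finite, and each $\mathcal I$ is an operator $I_k$ or a composition of two of them. All the functions $A$ are holomorphic near $0$ and independent of $\delta$. We have $A_1(0)=0$ because $\tilde a$ and its derivatives with respect to $\sigma$ vanish at $z=0$.

\emph{Step 2. Norms.} For $1/2\leq s<1$ let $\|v\|_s$ be the supremum, over complex $y$ with $\max|y_i|<s$, of the $C^{0,1/2}(\{|z|<s\})$ norm of $v(\cdot,y)$. For $0<t<1-s$,
\begin{equation}\label{nested}
\|\partial_zv\|_s\leq C\big(\|\mathcal Pv\|_{s+t}+t^{-1}\|v\|_{s+t}\big),\qquad\|\partial_yv\|_s\leq Ct^{-1}\|v\|_{s+t}.
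\end{equation}
The second inequality is Cauchy's estimate. The first is the interior Schauder estimate for the Cauchy--Riemann operator. We apply it on disks of radius $t$ to $v$ minus its value at the center, so that only the H\"older seminorm of $v$ occurs. On such a disk $\sup|\mathcal Pv|\leq C(t^{1/2}[\mathcal Pv]_{1/2}+t^{-1/2}[v]_{1/2})$, as we see by integrating against a bump function. Thus no further negative power of $t$ appears.

For $l\geq0$ define
\[
M_l(v)=\sup_s\,(1-s)^l\sum_{|\beta|=l}\frac{\|\partial_z^\beta v\|_s}{\beta!},\qquad
M'_l(v)=\sup_s\frac{(1-s)^{l+1}}{l+1}\sum_{|\beta|=l}\frac{\|\partial_z^\beta v\|_s}{\beta!}.
\]
By Lemma~\ref{smooth} these are finite for $v=\Xi$. Apply \eqref{nested} to $\partial_z^\beta v$ with $t=(1-s)/(l+2)$. Since $(1-s)^{l+1}\leq3(1-s-t)^{l+1}$, we obtain, with $C$ independent of $l$,
\[
M_{l+1}(V)\leq C\big(M'_l(\mathcal PV)+M_l(V)\big),\qquad M'_l(\partial_yv)\leq CM_l(v).
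\]
Directly from the definitions, $M'_l(\partial_zv)\leq CM_{l+1}(v)$ and $M'_l(v)\leq M_l(v)$. Also $M_l(I_kv)\leq M_l(v)$, because $\partial_z^\beta I_k=I_{k+|\beta|}\partial_z^\beta$.

Fix an integer $L$, and for $0\leq\lambda\leq1$ set
\[
N(v)=\sum_{l\leq L}\lambda^lM_l(v),\qquad N'(v)=\sum_{l<L}\lambda^{l+1}M'_l(v).
\]
Leibniz's rule gives $N(v_1v_2)\leq N(v_1)N(v_2)$ and $N'(v_1v_2)\leq N(v_1)N'(v_2)$. Expand the functions $A$ in power series. We find $\eta_0\in(0,1)$ such that $N(\Xi)\leq\eta_0$ implies $N(A(\Xi))\leq C$ for each of them, and $N(A_1(\Xi))\leq CN(\Xi)$.

\emph{Step 3. Conclusion.} Suppose that $N(\Xi)\leq\eta_0$. Then \eqref{fo2} gives $N(S)\leq C\delta$, and \eqref{fo1} gives $N'(\mathcal PV)\leq C(N(\Xi)^2+\lambda)$. Hence
\[
N(\Xi)\leq M_0(\Xi)+C_1\big(\delta+\lambda+N(\Xi)^2\big),
\]
with $C_1$ independent of $L$, $\lambda$ and $\delta$.

Choose $\eta\in(0,\eta_0]$ with $C_1\eta\leq1/4$. Since $M_0(\Xi)\to0$ as $\delta\to0$, we can fix $\delta,\lambda_0>0$ with $M_0(\Xi)+C_1(\delta+\lambda_0)\leq\eta/4$. For $\lambda\leq\lambda_0$, the bound $N(\Xi)\leq\eta$ then implies $N(\Xi)\leq\eta/2$. The quantity $N(\Xi)$ is continuous in $\lambda$ and is at most $\eta/4$ at $\lambda=0$. So $N(\Xi)\leq\eta/2$ at $\lambda=\lambda_0$, for every $L$.

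Thus $|\partial_z^\beta\Xi|\leq C^{|\beta|+1}\beta!$ for $|z|<1/2$, uniformly for $y$ in a complex polydisk. Therefore $\Xi$ is real analytic, and in particular so is $e$. Finally, \eqref{RF} integrates to $F=\gamma+q(I_qe)\hat x$, which is real analytic.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Theorem~\ref{locus} follows from Proposition~\ref{ganalytic} by scaling.

\begin{proof}[Proof of Theorem~\ref{param}]
Lemma~\ref{geodesic} and Proposition~\ref{analytic} provide the analytic map $F=\sum F_{jk}(y)z^j\bar z^k$. It remains to identify the leading terms.

Call a monomial $z^j\bar z^k$, with $j,k\in\mathbb Z$, \emph{integral} if $q$ divides both $j$ and $k$. The integral terms of $F$ sum to $\Psi(z^q,y)$, with $\Psi$ real analytic. By \eqref{Fclass}, $\Psi=\gamma+e^0\hat x+O(r^2)$. So $\Psi$ has the stated properties.

Suppose that $F\neq\Psi(z^q,y)$. Let $p$ be the least value of $j+k$ for which a non-integral monomial has a coefficient that is not identically zero. By \eqref{Fclass}, $p>q$. With $\alpha=p/q$, write
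\[
F=\Psi+H+O(|z|^{p+1}),
\]
where $H$ is the sum of the non-integral terms with $j+k=p$. We work in the coordinates $(x,y)$. Since $DF=D\Psi+O(r^{\alpha-1})$, the tangent projections and metrics of $F$ and $\Psi$ differ by $O(r^{\alpha-1})$. Recall that $\alpha-1\geq1/q$.

The geodesic equation $\Pi\,r^2\partial_r^2F=0$ gives
\[
\Pi_\Psi\sum_{i,j\leq2}x_ix_jD_{ij}\Psi+\alpha(\alpha-1)\Pi^0H=O(r^{\alpha+1/q}).
\]
The first term is analytic in $(x,y)$, so it contains only integral monomials. Distinct monomials are linearly independent. Hence $\Pi^0H=0$.

Let $\vec H_\Psi$ be the mean curvature of $\Psi$. The minimal surface equation $(I-\Pi)h^{ij}D_{ij}F=0$ now gives
\[
\vec H_\Psi+\Delta_xH=O(r^{\alpha-2+1/q}).
\]
Again $\vec H_\Psi$ contains only integral monomials, whereas
\[
\Delta_x(z^j\bar z^k)=4q^{-2}jk\,z^{j-q}\bar z^{k-q}.
\]
So only monomials with $jk=0$ occur in $H$. That is, $H=\op{Re}(c(y)z^p)$ with $q\nmid p$, $c\not\equiv0$ and $\Pi^0c=0$.
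\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1. Verification of the hypotheses.} Use the coordinates of (K2) at $Z_0$, and put $(g,f)=(g_{Z_0},f_{Z_0})$. Take $(x,y)$ near $0$ with $d=|x-g(y)|>0$, and let $Z$ be the singular point above $(g(y),y)$. Over the ball of radius $d/2$ about $(x,y)$, the support of $T$ consists of $q$ disjoint continuous graphs. Each carries a stationary integral varifold.

By monotonicity, the mass ratios of $T$ at $Z$ at small scales are uniformly close to $q$. By (K1), the rescaling of $T$ about $Z$ by the factor $1/d$ is thus close, as a varifold, to $P_Z$ with multiplicity $q$. By compactness and the constancy theorem, each of the $q$ sheets is close to $P_Z$ with positive integer multiplicity. These multiplicities add up to $q$, so each equals one.

Allard's theorem \cite{All} now shows that, over the ball of radius $d/4$, each sheet is the graph of a smooth solution $u$ with small gradient. By (K1), $u$ is within $Cd^{1+\mu_1}$ of the affine function whose graph is $Z+P_Z$. Interior estimates give $|D^2u|\leq Cd^{\mu_1-1}$, and also $Du\to0$ at the origin. Thus $(g,f)$ is a branched minimal graph.

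Evaluating (K3) on a circle of fixed radius shows that $|a(Z,\nu)|\leq C$. So two points of $\op{spt}T$ within distance $4d$ of $Z$, with the same projection to $P_Z$, are at most $Cd^{p/q}$ apart. The sheets have small gradient and $P_Z$ is almost horizontal. Hence their vertical separation above $(x,y)$ is also at most $Cd^{p/q}$.

This proves the first condition in \eqref{contact} for $\tilde f(z,y)=f(\nu z,y)$, where $\nu=e^{2\pi i/q}$. The second condition follows from (K3) at $Z_0$.

Theorems~\ref{locus} and~\ref{param} now give $F$ and conclusion (a). Since $F$ is injective, it is not of the form $\Psi(z^q,y)$. So (b) holds with some exponent $p'$ in place of $p$, where $q\nmid p'$ and $c\not\equiv0$.

\emph{Step 2. Identification of the leading term.} Fix $Z=\gamma(y_0)$, and let $(x',y')$ be the coordinates on $P_Z$ given by $e^0(y_0)$. Let $X=F(z,y)$ and $\rho=|X-Z|$, which is comparable to $|z|^q+|y-y_0|$. Write $X-Z=(x',y',X^\perp)$. By \eqref{nf},
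\begin{equation}\label{final}
\begin{aligned}
x'&=z^q+O(\rho^{1+1/q}),\\
X^\perp&=\psi^{(Z)}(x',y')+\op{Re}\big(c(y_0)z^{p'}\big)+O(\rho^{(p'+1)/q}),
\end{aligned}
\end{equation}
uniformly in $y_0$.

Take for $X$ the point with parameters $(\zeta,0)$ in (K2) at $Z$. Then $y'=0$, and $x'$ is the image of $\zeta^q$ under a linear isometry of $\C$. By \eqref{final} and continuity, $z=\iota(\zeta)+o(|\zeta|)$ for a fixed rotation or reflection $\iota$. The term $\psi^{(Z)}(x',0)$ is unchanged when $\zeta$ is replaced by $\nu\zeta$. Hence
\[
f_Z(\zeta,0)-f_Z(\nu\zeta,0)=\op{Re}\big((1-\nu^{\pm p'})\,c(y_0)\,\iota(\zeta)^{p'}\big)+o(|\zeta|^{p'}),
\]
where $\nu^{p'}\neq1$.

Compare this with (K3). Choosing $y_0$ with $c(y_0)\neq0$ shows that $p'=p$. Then, for every $y_0$, the vector $c(y_0)$ is a non-zero multiple of $a(Z,\nu)$ or of its conjugate. This proves (b) and (c).

Finally, by the first line of \eqref{final}, $z^p$ differs from one of the values of $(x')^{p/q}$ by at most $C\rho^{p/q-1}\rho^{1+1/q}$. The second line of \eqref{final} therefore gives (d).
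\end{proof}

\appendix
\section{Analytic dependence on parameters}

Our system is overdetermined, so its linearization need not be onto. We use the following substitute for the implicit function theorem.

\begin{lemma}\label{ift}
Let $\mathcal X,\mathcal Y$ be complex Banach spaces, and let $\cF:\C^k\times\mathcal X\to\mathcal Y$ be holomorphic near $(0,0)$. Suppose that $L=D_v\cF(0,0)$ satisfies $\|v\|\leq K\|Lv\|$ for all $v$.

Suppose that $v(a)$ is defined for small real $a$, that $\cF(a,v(a))=0$, and that $v(a)\to v(0)=0$ as $a\to0$. Then $v$ extends holomorphically to a neighborhood of $0$ in $\C^k$.
\end{lemma}

\begin{proof}
Write $\cF(a,v)=Lv+\cR(a,v)$. Near the origin,
\begin{equation}\label{lip}
\|\cR(a,v)-\cR(a,v')\|\leq C(|a|+\|v\|+\|v'\|)\,\|v-v'\| .
\end{equation}
So small solutions of $\cF(a,\cdot)=0$ are unique, and $v(a)=O(|a|)$.

Suppose that $v(a)=P_N(a)+O(|a|^{N+1})$ for a polynomial $P_N$ of degree at most $N$. By \eqref{lip},
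\[
Lv(a)=-\cR(a,P_N(a))+O(|a|^{N+2}).
\]
The range of $L$ is closed. Passing to the quotient by it, we see that the Taylor coefficients of $\cR(a,P_N(a))$ up to order $N+1$ lie in that range. Applying $L^{-1}$ gives an expansion of $v$ to order $N+1$. By induction we obtain a formal series $P$ with $LP=-\cR(a,P)$.

By Cauchy's estimates, $\cR=\sum a^\beta\cR_{\beta,j}(v,\dots,v)$, where the $\cR_{\beta,j}$ are $j$-linear maps of norm at most $M^{1+|\beta|+j}$. The indices $(\beta,j)=(0,0)$ and $(0,1)$ do not occur. By induction on the degree, the norms of the coefficients of $P$ are bounded by the coefficients of the solution $b(a)$, with $b(0)=0$, of the scalar equation
\[
b=K\sum M^{1+|\beta|+j}a^\beta b^j ,
\]
summed over the same indices. This solution is analytic by the ordinary implicit function theorem.

Hence $P$ converges near $0$ and solves $\cF(a,P(a))=0$. By uniqueness, $P(a)=v(a)$ for small real $a$.
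\end{proof}

\end{document}
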